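# Structure and Implementation of Matrix Product Quantum Channels with Arbitrary Normalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the structure of locally purified matrix product quantum channels generated by one repeated tensor whose normalization may depend on the system size $N$. Such channels need not have a strict light cone. We prove that their purifying isometry is nevertheless $\varepsilon$-close to a two-layer brickwork circuit fed by a GHZ state, with gates of width $O(\log(N/\varepsilon))$, and that this width is optimal. We then implement every such channel deterministically in depth $\mathrm{polylog}(N/\varepsilon)$ with one round of measurements. For size-independent normalization the brickwork is exact, and one measurement round replaces the two used previously. For exactly normalized tensors of bond dimension $D$, the gate width drops from $2D^4$ to the optimal value $D^2-1$. Finally, we show that without a local purification the light cone survives but the circuit does not, and that in two dimensions both can fail.

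*Introduction.—* A matrix product state (MPS) compresses a one-dimensional many-body state into a small tensor, from which its correlations, phase and preparation circuits can be read [1]. Closed dynamics has a similar theory. A repeated tensor that generates a unitary on every ring defines a quantum cellular automaton (QCA), which becomes a two-layer circuit after blocking [2,3]. Correlated noise and transformations of mixed states call for the corresponding theory of channels.

Stucchi, Cirac, Trivedi and Styliaris recently developed such a theory for matrix product quantum channels (MPQCs) [4]. Their main theorem concerns channels whose purification $V_N$ comes from a repeated tensor of bond dimension $D$ and obeys $V_N^\dagger V_N=\mathbb 1$. It gives a two-layer circuit with gates on at most $2D^4$ sites. For $V_N^\dagger V_N=c\mathbb 1$ with constant $c$, they give a constant-depth protocol with two rounds of measurements.

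Both conditions force all subleading eigenvalues of the transfer matrix to vanish. They therefore exclude purifications with a nonzero correlation length, such as a circuit coupling the system to an AKLT chain. Size-dependent normalization and higher dimensions are posed as open problems in Ref. [4]. Other known results do not cover the first problem. Logarithmic-depth circuits exist for normal MPS [5,6], which have no input. The recursive scheme of Ref. [7] handles inputs, but it is formulated for unitaries and has depth polynomial in $N$. The rounding of approximate QCAs to exact ones [8] also concerns unitaries.

Here we remove the restriction on the normalization. We prove a structure theorem with optimal gate width and give an implementation of polylogarithmic depth. The structure and implementation theorems of Ref. [4] follow as special cases, in sharper form. We then examine the other two hypotheses, local purification and one spatial dimension. This also answers a question of Piroli and Cirac [9]. All proofs are in the Supplemental Material.

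*Normalizable Matrix Product Isometries.—* Let $\mathcal H$ be the input space of a site. Let $\mathcal K$ be its output space together with its purification space. We regard a tensor $\mathcal V$ as a $D\times D$ matrix of operators $\mathcal V_{ab}:\mathcal H\to\mathcal K$. Its $n$-th power, with entries multiplied by the tensor product, is $\mathcal V^{(n)}$. On a ring it generates $V_N=\sum_a\mathcal V^{(N)}_{aa}$.

**Definition 1.** The tensor $\mathcal V$ generates a *normalizable matrix product isometry* (nMPI) if there are numbers $c_N$ such that

$$V_N^\dagger V_N=c_N\mathbb 1\qquad\text{for all }N\ge1. \tag{1}$$

We consider sizes with $c_N>0$ and write $\hat V_N=V_N/\sqrt{c_N}$. The channel is $\mathrm{Tr}_{\rm pur}[\hat V_N(\cdot)\hat V_N^\dagger]$.

This class is denoted $\overline{\mathsf{hMPI}}$ in Ref. [4]. It contains the homogeneous MPIs (hMPIs), where $c_N=1$, and the scaled ones (sMPIs), where $c_N=c$. It also contains every homogeneous MPS, and every translation-invariant QCA acting jointly on the input and such an MPS. These do not exhaust the class.

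**Example 1.** For bits $a,b,i$, let

$$\mathcal V_{ab}=\sum_i\sqrt{P_i(a,b)}\,|i,b\rangle\langle i|,\qquad P_i(a,b)=\tfrac12(\delta_{ab}+\delta_{ib}).$$

Each site either passes on the bond bit or overwrites it with the input. The matrices $P_0,P_1$ share the fixed vector $(1,1)^T$ and have second eigenvalue $1/2$. Hence Eq. (1) holds with $c_N=1+2^{-N}$. An input bit reaches the output $w$ sites away with probability of order $2^{-w}$, so there is no strict light cone.

*Structure of nMPIs.—* We use the canonical form of MPS [1,10]. As usual, we first block a fixed number of sites to remove periodicity, and let $N$ count blocked sites. Then

$$V_N=\sum_{j=1}^g\alpha_j(N)\,V_{j,N}, \tag{2}$$

where the $V_{j,N}$ come from inequivalent normal tensors and $g\le D$. Each of these tensors has a transfer matrix with a simple eigenvalue 1. Let $\lambda<1$ be the largest modulus among their other eigenvalues and the eigenvalues of the mixed transfer matrices.

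Divide the ring into $M$ blocks, each with a left and a right part. A *two-layer brickwork* has an isometry $u$ at each block boundary and an isometry $v$ on each block. The gate $u$ takes the inputs of the two adjoining parts and sends one leg to each adjoining block. The gate $v$ takes two such legs and emits the outputs of its block. We also feed each $u$ one qudit of

$$|\mathrm{GHZ}\rangle=\sum_j\beta_j|j\rangle^{\otimes M},\qquad\beta=\alpha/\|\alpha\|.$$

This state is trivial when $g=1$.

**Theorem 1.** *Consider an nMPI and fix $\gamma\in(\lambda,1)$. For every division of the ring into blocks of at least $q\ge2$ sites, there is a two-layer brickwork with*

$$\Big\|\Big(\bigotimes v\Big)\Big(\bigotimes u\Big)|\mathrm{GHZ}\rangle-\hat V_N\otimes|0\rangle\Big\|\le C\,\frac Nq\,\gamma^{q/4}. \tag{3}$$

*Here $|0\rangle$ is a product state of one fixed-size ancilla per block, and $C$ depends only on $\mathcal V$ and $\gamma$. If $\lambda=0$, as holds for every sMPI, the error vanishes for $q\ge2D^2$.*

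The norm is the operator norm, so the channels are also close in diamond norm. Error $\varepsilon$ is reached at width $q=O(\log(N/\varepsilon))$. No smaller order is possible, even if an arbitrary resource state replaces the GHZ state.

**Proposition 1.** *Suppose a channel reproduces Example 1 within trace distance $\varepsilon\le1/8$ on every input. Suppose its output on any set of sites depends only on the input at distance less than $w$ from that set, where $1\le w\le N/2$. Then $w2^w\ge N/(64\varepsilon)$.*

For exact normalization we obtain the optimal constant.

**Theorem 2.** *Let $D\ge2$. Every hMPI equals a two-layer brickwork, without GHZ state or ancillas, for any division of the ring into blocks of at least $D^2-1$ sites. For each $D$ there is an hMPI that, for large $N$, admits no such brickwork with blocks of at most $D^2-2$ sites.*

For unitaries, a blocking length of $D^2$ appears in Ref. [3]. Our lower bound concerns isometries and uses the channels of Ahlbrecht, Richter and Werner [11].

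*Physical Implementation of nMPIs.—* Theorem 1 does not by itself give a shallow circuit, because a generic gate on $O(\log N)$ sites costs $\mathrm{poly}(N)$ elementary gates. Our gates $v$ are polar factors of segments of the network. These segments can have exponentially small singular values, as in Example 1, so direct singular value transformation is also too slow. We circumvent this obstacle.

**Theorem 3.** *Every nMPI can be implemented deterministically, with operator-norm error $\varepsilon$, by a nearest-neighbor circuit of depth $\mathrm{polylog}(N/\varepsilon)$ with $O(N)$ ancillas and one round of local measurements and feedforward. No measurement is needed if $g=1$. For sMPIs the implementation is exact and has constant depth.*

The exponent of the logarithm depends only on the tensor. The protocol has three steps.

1. Prepare the GHZ state. This is the only step with measurements.
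2. On blocks of length $O(\log^2(N/\varepsilon))$, apply the isometries obtained by cutting the network at the block boundaries.
3. Repair all cuts in parallel.

To repair a cut, we decode a window around it and encode it again without the cut. Decoding may fail, but failure only disturbs the edges of the window, so we retry coherently on a smaller one. Each attempt removes a constant fraction of the remaining weight, up to a negligible error, however small the singular values are.

For sMPIs one measurement round is optimal at constant depth, since the class includes GHZ preparation. Extending $u$ and $v$ to unitaries also writes every sMPI, after blocking, as a homogeneous matrix product unitary acting on a GHZ state. The boundary tensor used for this purpose in Ref. [4] is therefore unnecessary.

*Channels without Local Purification.—* A homogeneous MPQC (hMPQC) is given by a $D\times D$ matrix $A$ of single-site superoperators such that $\mathcal E_N=\sum_xA^{(N)}_{xx}$ is a channel for all $N$ [4]. No purification is assumed. Let $\mathcal E_N^*$ be the Heisenberg dual.

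**Theorem 4.** *(i) For every hMPQC, $\mathcal E_N^*$ enlarges the support of an observable on an interval by at most $D-1$ sites in total. Moreover, $\mathcal E_N^*(OO')=\mathcal E_N^*(O)\,\mathcal E_N^*(O')$ for observables on intervals separated on both sides by at least $D-1$ sites.*

*(ii) There is an hMPQC with $D=7$ that has no local purification of bounded bond dimension, even with site-dependent tensors.*

Obstructions to purification were known for inhomogeneous states [12] and, nonconstructively, for unnormalized homogeneous ones [13]. Our example is explicit, homogeneous and exactly normalized, and its correlations have strictly finite range. Piroli and Cirac asked whether every locality-preserving tensor-network channel has a dilation by a QCA with product ancillas [9]. Such a dilation has bounded bond dimension, so the answer is negative already in one dimension.

*Higher Dimensions.—* On a square lattice, homogeneity does not enforce a light cone, even for unitaries.

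**Theorem 5.** *There is a square-lattice tensor that generates a unitary on every torus and has the following property. On every sufficiently large $L\times L$ torus, the unitary maps some product state to a state with connected correlation $1/4$ at distance $L/2-O(1)$.*

The essential input is a classical cellular automaton from Kari's work [14]. Our contribution is to observe that it answers the question of Ref. [4].

*Outlook.—* In one dimension, the brickwork structure of locally purified channels persists for every normalization, with logarithmic width in place of constant width. Two quantitative questions remain. When measurements only prepare a resource state, Proposition 1 bounds the depth below by a logarithm, while Theorem 3 gives a power of a logarithm. We have not closed this gap. We also do not know whether unitaries can saturate Theorem 2.

---

# Supplemental Material

Throughout, $C$ denotes constants that depend only on the tensor and on $\gamma$. The norm of an operator-valued matrix is the largest operator norm of an entry. Changing the bond basis or regrouping bond indices changes this norm by at most a constant factor.

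## A. Triangular Form

Let $T$ be an $m\times m$ matrix of operators on $\mathcal H$. Expand it as

$$T=E\otimes\mathbb 1+\sum_\alpha S_\alpha\otimes\sigma_\alpha,$$

where the $\sigma_\alpha$ form a basis of the traceless operators. Call $T$ *scalar on rings* if $\sum_xT^{(N)}_{xx}\propto\mathbb 1$ for all $N\ge1$.

Nilpotency of the $S_\alpha$ is used in Refs. [2,4]. We use the whole ideal they generate, which requires no condition on the spectrum of $E$.

**Lemma 1.** *If $T$ is scalar on rings, then in some bond basis it is upper triangular with diagonal entries $\nu_x\mathbb 1$, where the $\nu_x$ are the eigenvalues of $E$. Every direct summand of $T$ is also scalar on rings.*

*Proof.* Let $\mathcal J$ be the span of the words in $E$ and the $S_\alpha$ that contain at least one $S_\alpha$. The hypothesis says exactly that every such word is traceless. Since $\mathcal J$ is closed under products, each $X\in\mathcal J$ has $\operatorname{tr}X^k=0$ for all $k\ge1$, and is nilpotent. Its direct summands are then nilpotent, hence traceless. This proves the second claim.

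Levitzki's theorem states that a semigroup of nilpotent matrices can be simultaneously triangularized [15]. Hence $\mathcal J^m=0$. The chain $\mathbb C^m\supseteq\mathcal J\mathbb C^m\supseteq\mathcal J^2\mathbb C^m\supseteq\dots\supseteq0$ is invariant under $E$, and each $S_\alpha$ maps each member into the next. Triangularizing $E$ on each quotient gives the required basis. ∎

**Lemma 2.** *Let $T$ be scalar on rings, and let $0\le\lambda<\gamma<1$.*

*(a) If all $|\nu_x|\le\lambda$, then $\|T^{(n)}\|\le C\gamma^n$. If also $\lambda=0$, then $T^{(n)}=0$ for $n\ge m$.*

*(b) Suppose that one $\nu_x$ equals 1 and the others have modulus at most $\lambda$. Let $P=|r\rangle\langle l|$ be the spectral projector of $E$ for the eigenvalue 1. Put $R_n=T^{(n)}|r\rangle$ and $L_n=\langle l|T^{(n)}$. Then $\|T^{(n)}\|\le C$, and for all $n,s,s'\ge0$,*

$$\langle l|T^{(n)}|r\rangle=\mathbb 1, \tag{A1}$$

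$$\|T^{(s+n+s')}-R_s\otimes\mathbb 1\otimes L_{s'}\|\le C\gamma^{\min(s,s')}. \tag{A2}$$

*(c) If $\lambda=0$ in (b), there are $n_R,n_L\ge0$ with $n_R+n_L=m-1$ such that the left side of (A2) vanishes for $s\ge n_R$ and $s'\ge n_L$.*

*Proof.* Use the basis of Lemma 1, and let $B$ be the matrix with entries $\|T_{xy}\|$. Then $\|T^{(n)}_{xy}\|\le(B^n)_{xy}$, and $B$ is triangular with eigenvalues $|\nu_x|$. This proves (a) and the boundedness in (b).

The projector $P$ is a polynomial in $E$. Thus $\langle l|X|r\rangle=\operatorname{tr}(PX)=0$ for $X\in\mathcal J$, which gives (A1).

Let $\nu_p=1$. The matrix $\Delta=T^{(n)}-P\otimes\mathbb 1$ is bounded and upper triangular, with $\Delta_{pp}=0$. So $\Delta_{xy}\ne0$ requires $x<p$ or $y>p$. The difference in (A2) equals $T^{(s)}\Delta\,T^{(s')}$.

A column $x<p$ of $T^{(s)}$ involves only the upper left corner of $T$ of size $p-1$. A row $y>p$ of $T^{(s')}$ involves only the lower right corner of size $m-p$. Applying (a) to these corners proves (A2). It also proves (c), with $n_R=p-1$ and $n_L=m-p$. ∎

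## B. Structure of nMPIs

We use the following facts about the canonical form [1,10]. After the initial blocking, $V_N$ is generated by $\bigoplus_{j,i}\mu_{j,i}\mathcal V_j$, where $\mu_{j,i}\ne0$ and the bond dimensions obey $\sum_jD_j\le D$. Thus $\alpha_j(N)=\sum_i\mu_{j,i}^N$. Define

$$(T_{jk})_{aa',bb'}=(\mathcal V_j)_{ab}^\dagger(\mathcal V_k)_{a'b'},\qquad E_{jk}=\frac{\operatorname{tr}_{\mathcal H}T_{jk}}{\dim\mathcal H}.$$

Each $E_{jj}$ has a simple eigenvalue 1. Its left and right eigenvectors $l_j,r_j$ are positive definite as $D_j\times D_j$ matrices, and we take $\langle l_j|r_j\rangle=1$. All other eigenvalues of the $E_{jk}$ have modulus at most $\lambda<1$.

The operator $V_N^\dagger V_N$ is generated by a direct sum of nonzero multiples of the $T_{jk}$. By Lemma 1, each $T_{jk}$ is scalar on rings. Hence $V_{j,N}^\dagger V_{k,N}=\operatorname{tr}(E_{jk}^N)\mathbb 1$ and $c_N=\|\alpha\|^2(1+O(\lambda^N))$. Therefore

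$$\Big\|\hat V_N-\sum_j\beta_jV_{j,N}\Big\|\le C\lambda^N. \tag{B1}$$

Let $\mathcal B=\bigoplus_j\mathbb C^{D_j}$. View a segment of $n$ sites as the map

$$W_n:\mathcal B\otimes\mathcal H^{\otimes n}\otimes\mathcal B\to\mathcal K^{\otimes n},\qquad W_n\big(|j,a\rangle\,\psi\,|k,b\rangle\big)=\delta_{jk}(\mathcal V_j^{(n)})_{ab}\,\psi.$$

Segments are joined by inserting $|\omega_j\rangle=\sum_a|j,a\rangle|j,a\rangle$. The entries of $G_n=W_n^\dagger W_n$ are those of the $T_{jk}^{(n)}$.

Let $R_{j,s}$ and $L_{j,s}$ be given by Lemma 2 for $T_{jj}$. We read them as operators on $\mathbb C^{D_j}\otimes\mathcal H^{\otimes s}$ and $\mathcal H^{\otimes s}\otimes\mathbb C^{D_j}$. They are positive, because they are the Gram operators of

$$|a\rangle\psi\mapsto\sum_b(\mathcal V_j^{(s)})_{ab}\psi\otimes\sqrt{r_j}\,|b\rangle,\qquad\psi|b\rangle\mapsto\sum_a\sqrt{l_j}\,|a\rangle\otimes(\mathcal V_j^{(s)})_{ab}\psi. \tag{B2}$$

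Lemma 2(a) for $j\ne k$ and Lemma 2(b) for $j=k$ give

$$\|W_n\|\le C,\qquad\Big\|G_{s+n+s'}-\bigoplus_jR_{j,s}\otimes\mathbb 1\otimes L_{j,s'}\Big\|\le C\gamma^{\min(s,s')}. \tag{B3}$$

Here and below, direct sums are extended by zero on unequal left and right labels.

*Proof of Theorem 1.* We use polar decompositions of blocks, as done for states in Refs. [5,16]. Split a block into parts of lengths $s,s'\ge\lfloor q/2\rfloor$. Write $W=W_{s+s'}$, $G=W^\dagger W$ and $F=\bigoplus_jR_{j,s}\otimes L_{j,s'}$.

There is an isometry $v$ with $W\otimes|0\rangle=v\sqrt G$. On the support of $G$ it is the polar factor. It sends the kernel to states whose ancilla is orthogonal to $|0\rangle$. Ancilla dimension $D^2+1$ suffices, because $\dim\mathcal H\le\dim\mathcal K$.

At a boundary whose adjoining parts have lengths $s'$ and $s$, define

$$u_j=\Big(\sqrt{L_{j,s'}}\otimes\sqrt{R_{j,s}}\Big)|\omega_j\rangle,\qquad u=\sum_ju_j\otimes\langle j|.$$

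By (A1), $u_j^\dagger u_j=\langle l_j|T_{jj}^{(s'+s)}|r_j\rangle=\mathbb 1$. The ranges of different $u_j$ lie in orthogonal bond sectors, so $u$ is an isometry.

The brickwork is exactly the network $\sum_j\beta_jV_{j,N}$ with each $W\otimes|0\rangle$ replaced by $\tilde W=v\sqrt F$. The inequality $\|\sqrt F-\sqrt G\|\le\|F-G\|^{1/2}$ for positive operators, together with (B3), gives

$$\|\tilde W-W\otimes|0\rangle\|\le C\gamma^{q/4}.$$

Replace the blocks in order. For fixed $j$, the change at one step is a ring of at most three pieces joined by vectors $\omega_j$:

- The difference above.
- An unreplaced segment, whose norm is at most $C$ by (B3).
- A run of $k$ replaced blocks. It has the form $v^{\otimes k}\big(\sqrt{R_j}\otimes u_j^{\otimes(k-1)}\otimes\sqrt{L_j}\big)$, so its norm is at most $C$ for every $k$.

Summing over $j$ and over at most $N/q$ steps, and adding (B1), proves Eq. (3). If $\lambda=0$ and $q\ge2D^2$, Lemma 2(a,c) gives $F=G$, and (B1) is exact.

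For an sMPI, the power sums of the eigenvalues $\bar\mu_{j,i}\mu_{k,i'}\nu$ of the full transfer matrix are constant in $N$. Each such eigenvalue is therefore 0 or 1. Taking $(j,i)=(k,i')$ and $\nu=1$ gives $|\mu_{j,i}|=1$. Hence every $|\nu|$ is 0 or 1, and $\lambda=0$. ∎

*Proof of Theorem 2.* Apply Lemma 2 directly to $T_{aa',bb'}=\mathcal V_{ab}^\dagger\mathcal V_{a'b'}$, with $m=D^2$. Since $\operatorname{tr}E^N=1$ for all $N$, the spectrum of $E$ is $\{1,0,\dots,0\}$. The map $E^m=|r\rangle\langle l|$ is completely positive, so we may take $l,r\ge0$.

For $n\ge D^2-1$, Lemma 2(c) gives $G_n=R_{n_R}\otimes L_{n-n_R}$. Then $v=W_nG_n^{-1/2}$ is an isometry on $\operatorname{supp}R_{n_R}\otimes\operatorname{supp}L_{n-n_R}$. The isometries $u=(\sqrt L\otimes\sqrt R)|\omega\rangle$ map into these supports. The resulting brickwork equals $V_N$.

For the lower bound, let $|r\rangle\langle l|$ be the completely depolarizing channel on $\mathbb C^D$. Let $\tau_1,\dots,\tau_{D^2-1}$ be an orthonormal basis of traceless Hermitian matrices. Following Ref. [11], set

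$$E=|r\rangle\langle l|+\epsilon_0\sum_{k=1}^{D^2-2}|\tau_k\rangle\langle\tau_{k+1}|.$$

For small $\epsilon_0>0$ its Choi matrix is positive definite. Its $D^2$ linearly independent Kraus operators define an MPS with transfer matrix $E$. Since $\operatorname{tr}E^N=1$, this is an hMPI with trivial input. An identity wire can be added to make the input nontrivial.

By linear independence, inserting a single-site operator can produce any matrix in place of $E$. Choose $O$ and $O'$ producing $|r\rangle\langle\tau_1|$ and $|\tau_{D^2-1}\rangle\langle l|$. For large $N$, both have zero mean, while

$$\langle O_xO'_{x+D^2-1}\rangle=\langle\tau_1|E^{D^2-2}|\tau_{D^2-1}\rangle=\epsilon_0^{D^2-2}\ne0.$$

Suppose all blocks have at most $D^2-2$ sites, and let $x$ be the last site of a block. Then the two sites lie in nonadjacent blocks. These share no gate $u$ and are uncorrelated, a contradiction. ∎

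*Proof of Proposition 1.* Mark the $n=\lfloor N/2w\rfloor\ge N/4w$ sites $0,2w,\dots,2w(n-1)$. Let $X$ consist of the sites $w$ steps to their right. Compare the all-zero input with the input that is 1 exactly on marked sites. The approximating channel has the same output on $X$ for both.

Consider the event that some output bit $b$ in $X$ equals 1. Expanding $\prod_kP_{i_k}$, each site copies or overwrites with weight $1/2$. A pattern with an overwrite determines one bond configuration. The all-copy pattern allows two.

For the zero input, the event has probability $2^{-N}/c_N$. For the second input, it also occurs whenever a marked site overwrites and the next $w$ sites copy. Its probability is then at least $(p+2^{-N})/c_N$, where $p=1-(1-2^{-w-1})^n$.

Since $c_N\le2$, we need $p/2\le2\varepsilon$. Hence $n2^{-w-1}\le-\ln(1-4\varepsilon)\le8\varepsilon$, which gives the claim. ∎

## C. Physical Implementation of nMPIs

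We allow arbitrary two-qudit gates and use two results from Ref. [17].

- *Oblivious amplitude amplification.* Let $U$ be unitary and let $\Pi,\Pi'$ be projectors. Suppose $\Pi'U\Pi=aJ$, where $a>0$ is known and $J$ is isometric on the range of $\Pi$. Then $J$ can be implemented exactly with one extra qubit and $O(1/a)$ uses of $U$, $U^\dagger$ and controlled reflections about the projectors.
- *Hamiltonian simulation.* Suppose $H$ is Hermitian and $\langle0|U|0\rangle=H/C$, where $|0\rangle$ is a state of $n$ ancillas. For constant $t$, one can implement $e^{-itH}$ within error $\eta$ using $O(\log(1/\eta))$ controlled calls to $U$ and $U^\dagger$. Each call needs $O(n)$ further gates.

The next lemma adapts the recursion of Ref. [7]. Define the open segments

$$J_{j,n}=\sum_{a,b}\sqrt{l_j}\,|j,a\rangle\otimes(\mathcal V_j^{(n)})_{ab}\otimes\sqrt{r_j}\,|j,b\rangle.$$

**Lemma 3.** *Each $J_{j,n}$ is an isometry and has an exact circuit with $\mathrm{poly}(n)$ gates and $O(n)$ ancillas. The same holds for $\sum_jJ_{j,n}\otimes\langle j|$ and for $\hat V_n$.*

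*Proof.* Equation (A1) gives $J_{j,n}^\dagger J_{j,n}=\mathbb 1$. Let $\langle\kappa_j|=\langle\omega_j|(r_j^{-1/2}\otimes l_j^{-1/2})$. Acting with it on the two inner bond registers gives

$$J_{j,n+n'}=\langle\kappa_j|\,(J_{j,n}\otimes J_{j,n'}).$$

Projection onto the normalized vector $\kappa_j$ therefore has amplitude $1/\|\kappa_j\|$ for every input. By amplitude amplification, the gate count obeys $t(n)\le C\,t(\lceil n/2\rceil)+Cn$, which is polynomial. Each merge adds a constant number of ancillas, and the workspace for reflections is reused.

For the second map, apply $J_{j,n}$ controlled on $j$. Then erase the control by reading $j$ from a bond register.

For $\hat V_n$, feed $\sum_j\beta_j|j\rangle$ into this map and project the two outer registers onto $\sum_j\kappa_j$. The result is proportional to $\hat V_n$. By (B1), its amplitude is bounded below for all but finitely many $n$. Amplify once more. ∎

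Let $W'_{2h}$ be the segment $W_{2h}$ with its central bond cut. In sector $j$ it is the tensor product of the two maps (B2) with $s=h$, and it vanishes on unequal outer labels. It outputs two central bond registers. We append a fixed state of these registers to $W_{2h}$, so that both maps have the same target space.

**Lemma 4 (Repairing a cut).** *For $0<\eta<1/2$, there are $h=O(\log^2(1/\eta))$ and a circuit $\Gamma$ with $\mathrm{poly}(h)$ gates and $O(h)$ ancillas such that*

$$\|\Gamma\,(W'_{2h}\otimes|0\rangle)-W_{2h}\otimes|0\rangle\|\le\eta.$$

*Proof.*

*Step 1: nested windows.* Let $h=(K+1)s$, with integers $K,s$ fixed later. For $0\le k\le K$, let the window $I_k$ contain $(K+1-k)s$ sites on each side of the cut. Let $Y_k$ and $Y_k'$ be the uncut and cut segments on $I_k$. Write $Q_k=Y_k^\dagger Y_k$ and $Q_k'=Y_k'^\dagger Y_k'$.

For $k<K$, let $Z_k$ apply the tensors on $I_k\setminus I_{k+1}$. It passes the two inner bond indices and the remaining inputs to the next window, and it vanishes on unequal outer labels. Suppressing identities on outputs already produced, we have

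$$Y_k=Y_{k+1}Z_k,\qquad Y_k'=Y_{k+1}'Z_k.$$

There are constants $\Lambda,\zeta\ge1$ such that, with $\delta=C\gamma^s$,

$$\|Y_k\|,\ \|Y_k'\|,\ \|Z_k\|\le\Lambda,\qquad\|Q_k-Q_k'\|\le\delta, \tag{C1}$$

$$Z_k^\dagger Z_k\le\zeta Q_k+\delta\mathbb 1,\qquad Z_k^\dagger Z_k\le\zeta Q_k'+\delta\mathbb 1. \tag{C2}$$

To see this, note that $Q_k'=\bigoplus_jR_{j,n}\otimes L_{j,n}$ with $n=|I_k|/2\ge s$. So (B3) bounds $Y_k$, $Y_k'$ and $Q_k-Q_k'$. Next, let $r=\bigoplus_jr_j$ and $l=\bigoplus_jl_j$ act on the inner bond indices. By (B2) and (B3),

$$Z_k^\dagger(r\otimes l)Z_k=\bigoplus_jR_{j,s}\otimes\mathbb 1\otimes L_{j,s}\le Q_k+C\gamma^s\mathbb 1.$$

Since $r\otimes l$ is positive definite, (C2) and the bound on $Z_k$ follow after enlarging the constant in $\delta$.

*Step 2: the decoder.* Add a counter with states $|\varnothing\rangle,|0\rangle,\dots,|K-1\rangle$, initialized in $|\varnothing\rangle$. Store the domain and the target of $Y_k$ in separate registers, with the unused set in a fixed product state. Put $t=1/\Lambda$ and

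$$H_k=|k\rangle\langle\varnothing|\otimes Y_k^\dagger+|\varnothing\rangle\langle k|\otimes Y_k.$$

Expanding the exponential gives, for any vector $\xi$,

$$e^{-itH_k}|\varnothing\rangle Y_k\xi=|\varnothing\rangle\,Y_k\cos(t\sqrt{Q_k})\,\xi-i|k\rangle\sqrt{Q_k}\sin(t\sqrt{Q_k})\,\xi.$$

Other counter states are left untouched. Define $U=e^{-itH_{K-1}}\cdots e^{-itH_0}$, together with $\Phi_0=\mathbb 1$ and $\Phi_{k+1}=Z_k\cos(t\sqrt{Q_k})\Phi_k$. Then $\|\Phi_k\|\le\Lambda^k$, and

$$U|\varnothing\rangle Y_0=|\varnothing\rangle Y_K\Phi_K-i\sum_{k<K}|k\rangle\sqrt{Q_k}\sin(t\sqrt{Q_k})\,\Phi_k. \tag{C3}$$

Define $U'$ and $\Phi_k'$ in the same way from the cut segments.

*Step 3: the undecoded part decays.* For a unit vector $\phi$, let $p_k=\|Y_k\Phi_k\phi\|^2$. We have $\sin^2z\ge z^2/2$ on $[0,1]$, and $x^2\ge2x/\zeta-1/\zeta^2$. Thus, for $0\le x\le\Lambda^2$,

$$x\cos^2(t\sqrt x)\le\Big(1-\frac{t^2}{\zeta}\Big)x+\frac{t^2}{2\zeta^2}.$$

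Since $p_{k+1}=\|Y_k\cos(t\sqrt{Q_k})\Phi_k\phi\|^2$, it follows that

$$p_{k+1}\le\Big(1-\frac{t^2}{\zeta}\Big)p_k+\frac{t^2}{2\zeta^2}\|\Phi_k\phi\|^2.$$

For $k\ge1$, apply (C2) at index $k-1$ to the vector $\cos(t\sqrt{Q_{k-1}})\Phi_{k-1}\phi$. This gives $\|\Phi_k\phi\|^2\le\zeta p_k+\delta\Lambda^{2K}$. Hence

$$p_{k+1}\le\theta p_k+\delta\Lambda^{2K},\qquad\theta=1-\frac{t^2}{2\zeta}<1.$$

As $p_1\le\Lambda^2$, we obtain $\|Y_K\Phi_K\|^2\le\Lambda^2\theta^{K-1}+K\delta\Lambda^{2K}$. The same bound holds for $Y_K'\Phi_K'$.

*Step 4: the decoded parts agree.* The sum in (C3) involves only the $Q_k$ and the common maps $Z_k$. The functions $\cos(t\sqrt x)$ and $\sqrt x\sin(t\sqrt x)$ are entire in $x$. By their power series and (C1), replacing $Q_k$ by $Q_k'$ changes either one by at most $C\delta$. Telescoping shows that the two sums differ by at most $CK^2\Lambda^K\delta$. Therefore

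$$\big\|U'|\varnothing\rangle Y_0'-U|\varnothing\rangle Y_0\big\|\le2\big(\Lambda^2\theta^{K-1}+K\delta\Lambda^{2K}\big)^{1/2}+CK^2\Lambda^K\delta.$$

Choose $K$ as a large multiple of $\lceil\log(1/\eta)\rceil$, and then $s$ as a large multiple of $K$. The right side is then at most $\eta/2$, and $\gamma^s\le\eta$. So $U^\dagger U'$ repairs the cut, with $h=O(K^2)$.

*Step 5: cost.* To realize sector $j$ of $Y_k$, apply $J_{j,|I_k|}$ to the inputs. Then apply $l_j^{-1/2}$ and $r_j^{-1/2}$ to its outer registers, and contract each with the corresponding domain register using $\langle\omega_j|$. For $Y_k'$, use two half-window isometries and keep their central registers.

Apart from the circuits of Lemma 3, these operations have constant norm. A linear combination over the $g$ sectors and the two terms of $H_k$ thus realizes $H_k/C$ as a block of a circuit with $\mathrm{poly}(h)$ gates and $O(h)$ ancillas. The same holds for $H_k'$. Simulating each of the $2K$ exponentials within error $\eta/(4K)$ gives $\Gamma$. ∎

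*Proof of Theorem 3.* Take $\eta=\varepsilon/(C'N)$ with a large constant $C'$, and take $h$ from Lemma 4. A circuit with $\mathrm{poly}(h)$ gates on $O(h)$ neighboring qudits has nearest-neighbor depth $\mathrm{poly}(h)$. If $N<2h$, Lemma 3 therefore suffices. Otherwise, divide the ring into $M$ blocks with lengths between $2h$ and $4h$.

Prepare the GHZ state by the standard method [16]. Start one qudit in $\sum_j\beta_j|j\rangle$ and the others in uniform superpositions. Measure consecutive differences modulo $g$ in one round, and correct by shifts.

Apply $\sum_jJ_{j,n}\otimes\langle j|$ on each block, where $n$ is its length. This produces $\sum_j\beta_jV_{j,N}$ with all $M$ boundary bonds cut. Now apply $\Gamma$ at every cut. The windows are disjoint, so these circuits run in parallel.

To bound the error, repair the cuts one at a time. Each partially repaired network has the form $(W'_{2h}\otimes\mathbb 1)X$, where $X$ is the rest of the ring with two open bonds. In each sector $j$, the map $X$ is a tensor product of isometries and at most two segments with open bonds. Thus $\|X\|\le C$, and each repair costs at most $C\eta$. With (B1), the total error is at most $CM\eta+C\lambda^N\le\varepsilon$.

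For an sMPI, use instead the exact brickwork of Theorem 1. Its gates have constant size and consume the GHZ qudits, so no second measurement is required. ∎

## D. Channels without Local Purification

*Proof of Theorem 4(i).* Define $A^*_{xy}$ by $\operatorname{tr}[A^*_{xy}(O)\rho]=\operatorname{tr}[O\,A_{xy}(\rho)]$, and set $T_{xy}=A^*_{xy}(\mathbb 1)$. Trace preservation says that $\sum_xT^{(N)}_{xx}=\mathbb 1$. So $T$ is scalar on rings, and $E$ has spectrum $\{1,0,\dots,0\}$. Lemma 2(c) gives

$$T^{(n)}=R_{n_R}\otimes\mathbb 1\otimes L_{n_L}\qquad\text{for }n\ge n_R+n_L=D-1.$$

For $O$ on an interval of $k$ sites, let $T^O$ be the matrix with entries $(A^{(k)}_{xy})^*(O)$. Substituting the factorization on the complement gives $\mathcal E_N^*(O)=L_{n_L}T^OR_{n_R}$. This proves the support bound, which is trivial if the complement has fewer than $D-1$ sites. Substituting it in both gaps between $O$ and $O'$ gives the product formula. ∎

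*Proof of Theorem 4(ii).* We construct a classical distribution $P_N$. The channel discards its input and prepares $P_N$.

Each site carries a letter $\ell\in\{\mathtt L,\mathtt a,\mathtt M,\mathtt b,\mathtt R\}$ and a mark $z\in\{1,-1/3\}$. Under the reference distribution $\pi$, the letter is uniform, and independently $z=1$ with probability $1/4$. Thus $z$ has mean zero. For integers $x,y\ge0$, let

$$f(x,y)=(2^{-x}-2^{-y})(2^{-x}-2^{-y-1})\in[0,1].$$

Put $\Delta=\operatorname{diag}(1,\frac12,\frac14)$ and $e=(1,1,1)^T$. Expanding $f$ gives a $3\times3$ matrix $H$ with $f(x,y)-1=e^T\Delta^xH\Delta^ye$.

Use the bond space $\mathbb C\oplus\mathbb C^3\oplus\mathbb C^3$, with sectors $0,1,2$. Each letter has a matrix $B^\ell$ with one nonzero block:

$$B^{\mathtt L}_{01}=e^T,\quad B^{\mathtt a}_{11}=\Delta,\quad B^{\mathtt M}_{12}=H,\quad B^{\mathtt b}_{22}=\Delta,\quad B^{\mathtt R}_{20}=e.$$

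Define

$$A^{\ell,z}=\pi(\ell,z)\big(|0\rangle\langle0|+zB^\ell\big),\qquad P_N=\operatorname{tr}\prod_{k=1}^NA^{\ell_k,z_k}.$$

*Normalization.* We have $\sum_{\ell,z}A^{\ell,z}=|0\rangle\langle0|$. Hence $P_N$ sums to 1, and nonadjacent regions factorize.

*Positivity.* If all letters are $\mathtt a$, or all are $\mathtt b$, then

$$P_N/\pi^{\otimes N}=1+\operatorname{tr}(\Delta^N)\prod_kz_k\ge1-3\cdot\tfrac13=0.$$

Otherwise, every contributing closed bond path visits sector 0. Its excursions are occurrences of words $\mathtt L\mathtt a^x\mathtt M\mathtt b^y\mathtt R$, and distinct occurrences are disjoint. Therefore

$$P_N/\pi^{\otimes N}=\prod_{\text{occurrences}}\Big[1+(f(x,y)-1)\prod_{k\in\text{occurrence}}z_k\Big]\ge0.$$

We thus have an hMPQC with $D=7$.

*No bounded purification.* We use the link between purifications and positive semidefinite factorizations from Ref. [12], and a semialgebraic argument in the manner of Ref. [18].

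Suppose purifications of bounded bond dimension exist for arbitrarily large $N$. A product input then gives a purification of $P_N$ whose Schmidt rank between two half-rings is at most a constant $m$. Compress to the Schmidt supports. The joint probability of one event on each half becomes $\operatorname{tr}(FF')$, where $F,F'\ge0$ are $m\times m$ matrices depending only on their respective events.

Let the first event be that the left half ends in $\mathtt L\mathtt a^x\mathtt M$. Let the second be that the right half begins with $\mathtt b^y\mathtt R$. In both, require these sites to have mark 1. The joint probability is $20^{-(x+y+3)}f(x,y)$. After rescaling,

$$f(x,y)=\operatorname{tr}(F_xF_y'),\qquad0\le x,y\le n,$$

where $n$ is arbitrarily large and $m$ is fixed. Consider

$$S=\big\{\xi\in\mathbb R:\ \exists F\ge0\text{ with }\operatorname{tr}(FF_y')=(\xi-2^{-y})(\xi-2^{-y-1})\text{ for all }0\le y\le n\big\}.$$

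This set contains $1,\frac12,\dots,2^{-n}$. It contains no point strictly between consecutive ones, since a right-hand side would be negative there. So $S$ has at least $n+1$ components.

However, the equations are affine in $(F,\xi,\xi^2)\in\mathbb R^{m^2+2}$ and consistent, so at most $m^2+2$ of them are needed. Treat their coefficients as parameters. The Tarski–Seidenberg theorem then describes $S$ by sign conditions on polynomials in $\xi$ whose number and degrees depend only on $m$. The number of components is therefore bounded in terms of $m$, a contradiction. ∎

## E. Two Dimensions

We use the following known result [14]. There is a cellular automaton $\Theta$ on $\mathbb Z^2$, with a finite alphabet and finite radius $\rho$, that is not injective but is injective on doubly periodic configurations. The Snake-XOR automaton is an example.

*Proof of Theorem 5.* On each torus, $\Theta$ is injective and hence bijective. Thus $U|x\rangle=|\Theta(x)\rangle$ is unitary.

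One tensor generates $U$ on all tori. It sums over patterns on the box $[-\rho,\rho]^2$, reads the center as its input, and outputs the value of the local rule. Each bond carries the overlap of the patterns at its two ends. Agreement on all bonds forces every pattern to be the true neighborhood of its site, so each input contributes exactly one term. Exchanging the input and output legs gives a tensor for $U^\dagger$. This is the tensor in the theorem.

Choose configurations $x,x'$ on $\mathbb Z^2$ with $\Theta(x)=\Theta(x')$ that differ at the origin. Restrict them to a centered $L\times L$ box and regard the restrictions as torus configurations. Their images $y,y'$ agree within $\ell_\infty$-distance $L/2-\rho-1$ of the origin.

Change $y$ into $y'$ one site at a time. At some step the preimage changes at the origin. This gives configurations $y_1,y_2$ that differ at a single site $z$, with $|z|>L/2-\rho-1$, and whose preimages $x_1,x_2$ differ at the origin. Since their images differ at $z$, the preimages also differ at some site $z'$ within distance $\rho$ of $z$.

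The state $(|y_1\rangle+|y_2\rangle)/\sqrt2$ is a product state, and $U^\dagger$ maps it to $(|x_1\rangle+|x_2\rangle)/\sqrt2$. The projectors onto the values of $x_1$ at the origin and at $z'$ have connected correlation $\frac12-\frac14=\frac14$. Their distance is at least $L/2-2\rho-1$. ∎
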